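\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Question,sibling=theorem,style=definition]{question}
\declaretheorem[name=Claim]{claim}
\newcommand{\am}{\alpha_{\mathrm m}}

\title{Hamiltonian cycles in graphs with few moplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moplexes are the counterpart, in arbitrary graphs, of the simplicial vertices provided by Dirac's theorem on chordal graphs. Dallard, Ganian, Hatzel, Krnc, and Milani\v{c} proved that a connected graph with at most two moplexes has a Hamiltonian path, and conjectured that a $2$-connected one has a Hamiltonian cycle.

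We prove this conjecture and extend it to any number of moplexes: for every $k\ge 2$, every $k$-connected graph with at most $k$ moplexes is Hamiltonian. In fact, it is enough that no $k+1$ moplexes are pairwise non-adjacent. In this form the result also strengthens the Chv\'atal--Erd\H{o}s theorem, since only independent sets of vertices lying in moplexes need to be bounded. We obtain corresponding conditions for Hamiltonian-connectedness and for path covers, also after the deletion of vertices, and all the bounds are best possible. Finally, we show that every $2$-connected graph with at most two moplexes is pancyclic.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a classical theorem of Dirac~\cite{Dirac}, a chordal graph is either complete or has two non-adjacent simplicial vertices. Berry and Bordat~\cite{BB98} found a version of this theorem that holds in all graphs. It is phrased in terms of \emph{moplexes}, that is, maximal clique modules whose neighbourhood is empty or a minimal separator (see Section~\ref{sec:prelims} for definitions). Every non-complete graph has two non-adjacent moplexes, and one may think of the moplexes as the extremities of the graph. It is then natural to expect that a well-connected graph with few extremities can be traversed by a single path or cycle.

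Proper interval graphs behave in this way. A connected proper interval graph has at most two moplexes~\cite{BB01} and a Hamiltonian path~\cite{Bertossi}. Chen, Chang, and Chang~\cite{CCC} showed that it is Hamiltonian if it is $2$-connected, and Hamiltonian-connected if it is $3$-connected. Broersma et al.~\cite{BFGKPP} extended the last statement to allow for the deletion of vertices.

Dallard, Ganian, Hatzel, Krnc, and Milani\v{c}~\cite{DGHKM} began the systematic study of \emph{$k$-moplex graphs}, the graphs with at most $k$ moplexes. They showed that $2$-moplex graphs are cocomparability graphs, and combined this with Lexicographic Depth First Search to prove that every connected $2$-moplex graph has a Hamiltonian path. They conjectured that every $2$-connected $2$-moplex graph has a Hamiltonian cycle, and remarked that they knew of no counterexample even to pancyclicity.

We prove the conjecture as a special case of a theorem about all graphs. A vertex is \emph{moplicial} if it lies in a moplex. Let the \emph{independent moplex number} $\am(G)$ be the largest size of an independent set of moplicial vertices of $G$, and let $\kappa(G)$ be the connectivity of $G$.

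\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
Every graph $G$ on at least three vertices with $\kappa(G)\ge\am(G)$ has a Hamiltonian cycle. In particular, for every $k\ge2$, every $k$-connected $k$-moplex graph has a Hamiltonian cycle.
\end{restatable}

Chv\'atal and Erd\H{o}s~\cite{CE} obtained the same conclusion from $\kappa(G)\ge\alpha(G)$, where $\alpha(G)$ is the independence number. As $\am(G)\le\alpha(G)$, Theorem~\ref{thm:main} contains their theorem. Extensions of that theorem such as~\cite{CLMWX,Cheng} keep the independence number close to the connectivity, whereas here it may be arbitrarily large. For example, take $q\ge2$ copies of the $k$th power of a long path and identify their first $k$ vertices. The result is a $k$-connected graph with exactly $q$ moplexes, and its independence number and diameter grow with the length of the path. It is Hamiltonian for $q\le k$ by Theorem~\ref{thm:main}, and it is clearly not Hamiltonian for $q>k$.

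Our second result covers every value of $\am(G)-\kappa(G)$. It also allows vertices to be deleted. This is not a formal consequence of the case without deletions, because deleting a vertex can create new moplexes.

\begin{restatable}{theorem}{GeneralTheorem}\label{thm:general}
Let $G$ be a non-complete graph, let $F\subseteq V(G)$, and let $d=\am(G)+|F|-\kappa(G)$.
\begin{enumerate}
\item If $d\le0$, then $G-F$ has a Hamiltonian cycle.
\item If $d\le-1$, then $G-F$ is Hamiltonian-connected.
\item If $d\ge1$, then the vertex set of $G-F$ can be partitioned into at most $d$ paths.
\end{enumerate}
\end{restatable}

None of the three bounds can be improved, even if $\am(G)$ is replaced by the number of all moplexes. The theorem of Dallard et al.\ on Hamiltonian paths is the case $F=\emptyset$, $\am(G)=2$, $\kappa(G)\ge1$. More generally, the results on proper interval graphs quoted above all extend to $2$-moplex graphs.

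\begin{restatable}{corollary}{TwoMoplexCorollary}\label{cor:two}
Let $r\ge0$ and let $G$ be a $2$-moplex graph on at least $r+4$ vertices. Then $G-F$ is traceable (respectively, Hamiltonian, Hamiltonian-connected) for every set $F$ of at most $r$ vertices if and only if $\kappa(G)\ge r+1$ (respectively, $\kappa(G)\ge r+2$, $\kappa(G)\ge r+3$).
\end{restatable}

Our last result settles the stronger form of the conjecture.

\begin{restatable}{theorem}{PancyclicTheorem}\label{thm:pancyclic}
Every $2$-connected $2$-moplex graph is pancyclic.
\end{restatable}

Graphs with more than two moplexes need not be cocomparability graphs, so the vertex orderings used in~\cite{DGHKM} are not available for Theorems~\ref{thm:main} and~\ref{thm:general}. We work instead with full components of minimal separators, which we call cells. The key fact, Lemma~\ref{lem:release}, says that a cycle which enters a cell more often than the cell has independent moplicial vertices can be rerouted so as to enter it one time fewer, at the cost of one virtual edge on the boundary of the cell. The proof uses the exchange argument of Chv\'atal and Erd\H{o}s, and its first half follows the pattern of the technique of insertible vertices (see Ainouche~\cite{Ainouche}). In that technique a vertex is insertible if it has two consecutive neighbours on the cycle. Here this condition is replaced by a count of the paths passing through a cell, and the insertion is carried out by induction on cells.

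\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all neighbours of vertices in $X$, and $N(X)=N[X]\setminus X$. We add a subscript if the graph is not clear from the context. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph, and components are regarded as vertex sets. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. They are \emph{nested} if one contains the other.

A component $D$ of $G-S$ is \emph{full} if $N(D)=S$. The set $S$ is a \emph{minimal separator} if $G-S$ has at least two full components, and a \emph{minimal $x{,}y$-separator} if $x$ and $y$ lie in distinct full components. For a non-complete graph $G$, the connectivity $\kappa(G)$ is the least size of a set $S$ such that $G-S$ is disconnected. Note that every component of $G-S$ is full if $S$ is such a set of size $\kappa(G)$. As usual, $\kappa(K_n)=n-1$.

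A graph is \emph{traceable} if it has a Hamiltonian path, and \emph{Hamiltonian-connected} if every two distinct vertices are the ends of a Hamiltonian path. A graph on $n\ge3$ vertices is \emph{pancyclic} if it has a cycle of each length from $3$ to $n$.

A \emph{clique module} is a non-empty set of vertices that all have the same closed neighbourhood. We use the definition of a moplex adopted in~\cite{DGHKM}.

\begin{definition}
A \emph{moplex} of $G$ is an inclusion-maximal clique module $X$ for which $N(X)$ is empty or a minimal separator of $G$. For $Y\subseteq V(G)$, we write $\am(Y)$ for the largest size of an independent subset of $Y$ whose vertices are moplicial in $G$. Thus $\am(G)=\am(V(G))$.
\end{definition}

Moplexes that contain two distinct non-adjacent vertices, one each, are anticomplete. Hence $\am(G)$ is also the largest number of pairwise anticomplete moplexes. The function $\am$ is monotone under inclusion, and $\am(Y\cup Y')=\am(Y)+\am(Y')$ whenever $Y$ and $Y'$ are anticomplete.

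\section{Structural properties}\label{sec:structure}

This section collects the facts about moplexes on which Theorems~\ref{thm:main} and~\ref{thm:general} rest.

\subsection{Cells and moplexes}

\begin{definition}
A \emph{cell} of $G$ is a component $B$ of $G-N[R]$ for some connected set $R$. We call $R$ a \emph{root} of $B$.
\end{definition}

If $R$ is a root of $B$, then $N(B)\subseteq N(R)$. So $N(B)$ is a minimal separator, with one full component equal to $B$ and another containing $R$. Part~(i) of the next lemma is due to Berry and Bordat~\cite{BB01} (see also~\cite{DGHKM}); we include a short proof.

\begin{lemma}\label{lem:cells}
Let $G$ be a non-complete graph.
\begin{enumerate}
\item Every cell of $G$ contains a moplex of $G$.
\item $\am(G)$ is the largest number of pairwise anticomplete cells of $G$, and $\am(G)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), it suffices to show that an inclusion-minimal cell $B$ is a moplex. Let $R$ be a root of $B$ and let $v\in B$. If $v$ had a non-neighbour $x\in N(B)$, then the component of $G-N[R\cup\{x\}]$ containing $v$ would be a cell properly contained in $B$. So $N(B)\subseteq N(v)$. If some $v'\in B$ were outside $N[v]$, then the component of $G-N[v]$ containing $v'$ would be a cell contained in $B\setminus\{v\}$. So $N[v]=N[B]$, and $B$ is a clique module. It is a maximal one, because every vertex of $N(B)$ has a neighbour in $R$ and $v$ has none. Hence $B$ is a moplex.

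For~(ii), let $X$ be a moplex. As $G$ is not complete, $G-N(X)$ has a full component $R\ne X$, and so $X$ is a cell with root $R$. Together with~(i), this gives the first assertion. Finally, let $v$ be a vertex with $N[v]\ne V(G)$ and let $D$ be a component of $G-N[v]$. Then $D$ and the component of $G-N[D]$ containing $v$ are anticomplete cells.
\end{proof}

\subsection{The cell of a vertex}

Let $B$ be a cell with a fixed root $R$. For $v\in B$, let $A_v$ be the component of $G-N[v]$ containing $R$, and let $B_v$ be the component of $G-N[A_v]$ containing $v$. Then $B_v$ is a cell with root $A_v$. The same two-step construction is applied to asteroidal sets in~\cite{DGHKM}.

\begin{lemma}\label{lem:vertexcell}
For all $u,v\in B$, the following hold.
\begin{enumerate}
\item $v\in B_v\subseteq B$ and $N(B_v)\subseteq N(v)$.
\item A connected set disjoint from $N[v]$ is contained in $B_v$ or anticomplete to $B_v$.
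\item If $u\in B_v$, then $B_u\subseteq B_v$.
\item If $u$ and $v$ are distinct and non-adjacent, then $B_u$ and $B_v$ are nested or anticomplete.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N[R]\subseteq N[A_v]$, we have $B_v\subseteq B$. Moreover, $N(B_v)\subseteq N(A_v)\subseteq N(v)$. This proves~(i). A set as in~(ii) avoids $N(B_v)$ by~(i), and~(ii) follows.

If $u\in B_v$, then $A_v$ is a connected set that contains $R$ and avoids $N[u]$. Hence $A_v\subseteq A_u$, and so $B_u$ lies in the component of $G-N[A_v]$ containing $u$, which is $B_v$. This proves~(iii).

For~(iv), we may assume by~(iii) that $u\notin B_v$ and $v\notin B_u$. By~(i), also $u\notin N(B_v)$. So $B_v$ is a connected set disjoint from $N[u]$ and not contained in $B_u$. By~(ii), it is anticomplete to $B_u$.
\end{proof}

\section{Rerouting a cycle inside a cell}\label{sec:rerouting}

Throughout this section, $G$ is a non-complete graph and $F\subseteq V(G)$ is a fixed set of forbidden vertices. Nothing is assumed about the connectivity of $G$. Cells and moplexes always refer to $G$, not to $G-F$. The \emph{weight} of a set $Y\subseteq V(G)$ is
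\[
w(Y)=\am(Y)+|Y\cap F|.
\]
The weight is monotone, and it is additive on anticomplete sets. By Lemma~\ref{lem:cells}, every cell has weight at least one. For Theorems~\ref{thm:main} and~\ref{thm:pancyclic} only the case $F=\emptyset$ is needed.

\subsection{Tours}

For the induction we need cycles that may use non-edges of $G$. A \emph{tour} is a cycle in the complete graph on $V(G)\setminus F$. A tour $T$ is \emph{valid on} $Y\subseteq V(G)$ if every edge of $T$ with at least one end in $Y$ is an edge of $G$. An edge \emph{leaves} $Y$ if exactly one of its ends is in $Y$, and $s_T(Y)$ denotes half the number of edges of $T$ that leave $Y$. If $V(T)\not\subseteq Y$, then $s_T(Y)$ is the number of maximal subpaths of $T$ with all vertices in $Y$. We call these paths the \emph{segments} of $T$ in $Y$.

\begin{observation}\label{obs:count}
Let $T$ be a tour and let $Y\subseteq V(G)$.
\begin{enumerate}
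\item $s_T(Y)$ equals $|V(T)\setminus Y|$ minus the number of edges of $T$ with no end in $Y$.
\item If $T$ is valid on $Y$, then $s_T(Y)$ is the sum of $s_T(D)$ over the components $D$ of $G[Y]$.
\item Let the tour $T'$ arise from $T$ by replacing an edge $ab$ with an $a{,}b$-path. Then $s_{T'}(Y)\ge s_T(Y)$. The inequality is strict if $a,b\notin Y$ and the path meets $Y$.
\end{enumerate}
\end{observation}

Part~(i) is obtained by summing the degrees in $T$ of the vertices outside $Y$. The other two parts are immediate.

\begin{definition}
Let $B$ be a cell and let $T$ be a tour valid on $B$. A \emph{$B$-release} of $T$ is a tour $T'$ valid on $B$ such that
\begin{enumerate}
\item $V(T)\subseteq V(T')\subseteq V(T)\cup B$, and
\item the edges of $T'$ with no end in $B$ are those of $T$ together with exactly one new edge $ab$, where $a,b\in N(B)$.
\end{enumerate}
We call $ab$ the \emph{released edge}. It need not be an edge of $G$.
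\end{definition}

\subsection{The release lemma}

\begin{lemma}\label{lem:release}
Let $B$ be a cell and let $T$ be a tour valid on $B$. If $s_T(B)>w(B)$, then $T$ has a $B$-release.
\end{lemma}

\begin{proof}
We use induction on $|B|$, so we assume the statement for all smaller cells of $G$ and all tours. Fix a root of $B$, and define the cells $B_v$, $v\in B$, with respect to this root. We first create the released edge, at the price of dropping some vertices from the tour. We then put the dropped vertices back.

\begin{claim}\label{cl:drop}
There are a set $U\subseteq V(T)\cap B$ and a tour $T_0$ on $V(T)\setminus U$, valid on $B$, such that
\begin{enumerate}[label=(\alph*)]
\item the edges of $T_0$ with no end in $B$ are those of $T$ together with exactly one new edge, whose ends are in $N(B)$, and
\item $s_{T_0}(B_v)\ge w(B_v)$ for every $v\in U$.
\end{enumerate}
\end{claim}

\begin{proof}
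Orient $T$, and let $P_1,\dots,P_t$ be its segments in $B$. Then $t>w(B)\ge1$. Let $x_i\in N(B)$ be the vertex preceding $P_i$ on $T$. For a vertex $v$ of $P_i$, let $r(v)$ be the number of indices $j\ne i$ such that $P_j$ meets $B_v$. Call $v$ \emph{spare} if $r(v)\ge w(B_v)$. The set $U$ will consist of spare vertices. Since $B_v\subseteq B$, to verify~(b) it is enough to find, for each $v\in U$, at least $r(v)$ segments of $T_0$ in $B$ that meet $B_v$.

Suppose first that all vertices of some $P_i$ are spare, and let $U=V(P_i)$. The path $T-U$ has both ends in $N(B)$, and it has another segment in its interior. Joining its ends by a new edge gives a tour $T_0$ satisfying~(a). The segments of $T_0$ in $B$ are the paths $P_j$ with $j\ne i$, so~(b) holds as well.

We may therefore assume that every $P_i$ has a vertex that is not spare. Let $v_i$ be the first such vertex, and let $I_i$ be the initial subpath of $P_i$ ending in $v_i$.

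We show that $v_1,\dots,v_t$ are not independent. Suppose that they are. By Lemma~\ref{lem:vertexcell}(iv), the distinct inclusion-maximal sets among $B_{v_1},\dots,B_{v_t}$ are pairwise anticomplete, and together they contain $v_1,\dots,v_t$. If such a set $B_{v_i}$ contains $p$ of these vertices, then $r(v_i)\ge p-1$. As $v_i$ is not spare, $w(B_{v_i})\ge r(v_i)+1\ge p$. Summing over the maximal sets gives $w(B)\ge t$, a contradiction.

Hence there are distinct indices $i,j$ and vertices $u_i\in V(I_i)$ and $u_j\in V(I_j)$ that are adjacent in $G$. Let $U$ consist of the vertices before $u_i$ on $P_i$ and the vertices before $u_j$ on $P_j$, and choose $i,j,u_i,u_j$ so that $|U|$ is minimum. All vertices of $U$ are spare. Let $T_0$ be the tour that follows $T$ forwards from $u_j$ to $x_i$, passes along a new edge to $x_j$, follows $T$ backwards from $x_j$ to $u_i$, and closes with the edge $u_iu_j$. Its vertex set is $V(T)\setminus U$, it is valid on $B$, and it satisfies~(a). Its segments in $B$ are the paths $P_\ell$ with $\ell\notin\{i,j\}$, and one further segment made of $P_i-U$ and $P_j-U$.

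Let $v\in U$. By symmetry we may assume that $v$ lies on $P_i$. To prove~(b), we only have to show that if $P_j$ meets $B_v$, then so does $P_j-U$. If this fails, then $P_j$ has a vertex in $B_v$ before $u_j$, while $u_j\notin B_v$. So some vertex $u'$ of $P_j$, not later than $u_j$, lies in $N(B_v)$. By Lemma~\ref{lem:vertexcell}(i), $u'$ is adjacent to $v$. As $v$ comes before $u_i$, the pair $v,u'$ contradicts the minimality of $|U|$.
\end{proof}

Fix $U$ and $T_0$ as in Claim~\ref{cl:drop}. Call a tour $T'$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $T'$ is valid on $B$ and $V(T_0)\subseteq V(T')\subseteq V(T_0)\cup B$,
\item $T'$ and $T_0$ have the same edges with no end in $B$, and
\item $s_{T'}(B_u)\ge w(B_u)$ for every $u\in U\setminus V(T')$.
\end{enumerate}
The tour $T_0$ is admissible. Let $T_1$ be an admissible tour with as many vertices as possible. If $U\subseteq V(T_1)$, then $T_1$ is a $B$-release of $T$ and we are done. Suppose otherwise, and choose $v\in U\setminus V(T_1)$ so that $B_v$ is inclusion-minimal. Let $H$ be the component of $G[B\setminus(V(T_1)\cup F)]$ that contains $v$.

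If an edge of $T_1$ with an end in $B$ had both ends in $N(H)$, we could replace it with a path through $H$. By Observation~\ref{obs:count}(iii), this would give a longer admissible tour. Thus
\begin{equation}\label{eq:noedge}
\text{no edge of $T_1$ with an end in $B$ has both ends in $N(H)$.}
\end{equation}

\begin{claim}\label{cl:surplus}
Some component $D$ of $G-N[H]$ satisfies $D\subseteq B_v$ and $s_{T_1}(D)>w(D)$.
\end{claim}

\begin{proof}
Let $Y=B_v\setminus N[H]$ and $L=B_v\cap N(H)$. By the definition of $H$, we have $L\subseteq V(T_1)\cup F$. By~(A3), $s_{T_1}(B_v)\ge w(B_v)\ge1$, so $B_v$ contains a vertex of $T_1$. As $B_v$ is connected and also contains $v\in H$, the set $L$ is non-empty. Furthermore, $N(B_v)\subseteq N(v)\subseteq N[H]$. Hence every component of $G[Y]$ is a component of $G-N[H]$.

We count the edges of $T_1$ leaving $Y$, using that $T_1$ avoids $H$ and is valid on $B$. An edge of $T_1$ leaving $B_v$ has its outer end in $N(H)$. By~\eqref{eq:noedge}, its inner end is in $Y$. Each vertex of $L\setminus F$ lies on $T_1$. Its two neighbours on $T_1$ are in $N[B_v]$ and, by~\eqref{eq:noedge}, outside $N[H]$, so they are in $Y$. All the edges found in these two ways are distinct. Therefore
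\[
s_{T_1}(Y)\ \ge\ s_{T_1}(B_v)+|L\setminus F|\ \ge\ w(B_v)+|L\setminus F|\ \ge\ w(Y)+|L|\ >\ w(Y),
\]
where the third inequality holds because $w(B_v)\ge w(Y)+|L\cap F|$. Both $s_{T_1}$ and $w$ are additive over the components of $G[Y]$, and the claim follows.
\end{proof}

The set $D$ is a cell with root $H$, and $D\subseteq B\setminus\{v\}$. By the induction hypothesis, $T_1$ has a $D$-release $T_2$. Let $ab$ be its released edge. Then $a,b\in N(D)\subseteq N(H)$, and $T_2$ avoids $H$. We are going to replace $ab$ with a path through $H$, which has to be chosen so that (A3) is preserved. Let
\[
Z=\{u\in H : D\subseteq B_u \text{ and } a,b\notin B_u\}.
\]

\begin{claim}\label{cl:path}
There is an $a{,}b$-path $Q$ in $G$ whose interior is a non-empty subset of $H$ and which meets $B_u$ for every $u\in Z$.
\end{claim}

\begin{proof}
If $Z=\emptyset$, any $a{,}b$-path through $H$ will do, so let $Z\ne\emptyset$. For $u\in Z$ we have $a,b\in N(D)\setminus B_u\subseteq N(B_u)\subseteq N(u)$. For each inclusion-minimal member of the family $\{B_u:u\in Z\}$, pick one vertex $u\in Z$ whose cell $B_u$ is that member. Let $Z_0$ be the set of vertices picked. The cells of two distinct vertices of $Z_0$ are not nested, and both contain $D$. By Lemma~\ref{lem:vertexcell}(iv), $Z_0$ is a clique. Let $Q$ run from $a$ through all of $Z_0$ to $b$. For every $u\in Z$ there is some $u'\in Z_0$ with $u'\in B_{u'}\subseteq B_u$, so $Q$ meets $B_u$.
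\end{proof}

Let $T_3$ be obtained from $T_2$ by replacing $ab$ with $Q$. Its vertex set properly contains $V(T_1)$, and the additional vertices lie in $D\cup H\subseteq B$. The edges of $T_3$ with no end in $D\cup H$ are exactly the edges of $T_1$ with no end in $D$, and all other edges of $T_3$ are edges of $G$. So $T_3$ satisfies (A1) and~(A2). The next claim shows that it also satisfies~(A3).

\begin{claim}\label{cl:invariant}
For every $u\in U\setminus V(T_1)$, we have $s_{T_3}(B_u)\ge s_{T_1}(B_u)$.
\end{claim}

\begin{proof}
We first show that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $D$ is anticomplete to $B_u$, or
\item $D\subseteq B_u$, and if $a,b\notin B_u$, then $Q$ meets $B_u$.
\end{enumerate}
If $u\in H$, then $D$ is a connected set disjoint from $N[u]$, and the assertion follows from Lemma~\ref{lem:vertexcell}(ii) and Claim~\ref{cl:path}. If $u\notin H$, then $u$ lies in another component of $G[B\setminus(V(T_1)\cup F)]$, so $H$ is disjoint from $N[u]$. By Lemma~\ref{lem:vertexcell}(iv) and the minimality of $B_v$, either $B_u$ is anticomplete to $B_v$, or $B_v\subseteq B_u$. In the first case (a) holds. In the second case $D\subseteq B_u$, and since $v\in H\cap B_u$, Lemma~\ref{lem:vertexcell}(ii) gives $H\subseteq B_u$. So (b) holds.

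Assume~(a). The edges of $T_1$ leaving $B_u$ are edges of $G$, so they have no end in $D$. Hence they are all edges of $T_3$, and the claim follows.

Assume~(b). The tours $T_1$ and $T_2$ have the same vertices outside $B_u$. They also have the same edges with no end in $B_u$, except that $T_2$ has the additional edge $ab$ if $a,b\notin B_u$. If $a$ or $b$ is in $B_u$, then parts~(iii) and~(i) of Observation~\ref{obs:count} give
\[
s_{T_3}(B_u)\ge s_{T_2}(B_u)=s_{T_1}(B_u).
\]
If $a,b\notin B_u$, then $Q$ meets $B_u$, and they give
\[
s_{T_3}(B_u)\ge s_{T_2}(B_u)+1=s_{T_1}(B_u).\qedhere
\]
\end{proof}

Thus $T_3$ is admissible and longer than $T_1$. This contradiction proves Lemma~\ref{lem:release}.
\end{proof}

We apply the lemma through the following statement about cycles of $G$.

\begin{proposition}\label{prop:maximal}
Let $C$ be a cycle in $G-F$ whose vertex set is not properly contained in that of another cycle in $G-F$, and let $H$ be a component of $G-(F\cup V(C))$. Then no two vertices of $N(H)$ are consecutive on $C$, and
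\[
|N(H)|\le\am\bigl(V(G)\setminus N[H]\bigr)+|F|.
\]
\end{proposition}

\begin{proof}
An edge of $C$ with both ends in $N(H)$ could be replaced with a path through $H$, so there is no such edge. Let $Y=V(G)\setminus N[H]$. As $N(H)\subseteq V(C)\cup F$, Observation~\ref{obs:count}(i) gives $s_C(Y)=|N(H)\setminus F|$.

Every component $D$ of $G[Y]$ is a cell. Suppose that $s_C(D)>w(D)$. By Lemma~\ref{lem:release}, $C$ has a $D$-release. All its edges other than the released one are edges of $G$, and the released edge has both ends in $N(H)$. Replacing that edge with a path through $H$ contradicts the choice of $C$. Hence $s_C(D)\le w(D)$ for every $D$, and summing gives
\[
|N(H)\setminus F|\le w(Y)=\am(Y)+|F\setminus N(H)|.
\]
It remains to add $|F\cap N(H)|$ to both sides.
\end{proof}

\section{Hamiltonicity of graphs with few moplexes}\label{sec:hamiltonicity}

We can now prove the two general results.

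\GeneralTheorem*

\begin{proof}
Write $k=\kappa(G)$.

(i) We have $k-|F|\ge\am(G)\ge2$, so $G-F$ is $2$-connected. Let $C$ be a longest cycle in $G-F$, and suppose that $G-(F\cup V(C))$ has a component $H$. Let $Y=V(G)\setminus N[H]$. By Proposition~\ref{prop:maximal}, some vertex of $C$ is outside $N(H)$. Hence $Y\ne\emptyset$ and $G-N(H)$ is disconnected. The same proposition gives
\[
k\le|N(H)|\le\am(Y)+|F|\le\am(G)+|F|\le k.
\]
So $|N(H)|=k$ and $\am(Y)=\am(G)$. The first equality implies that a component $D$ of $G[Y]$ satisfies $N(D)=N(H)$. Then $H$ is a cell with root $D$, and by Lemma~\ref{lem:cells} it contains a moplicial vertex. As $H$ is anticomplete to $Y$, we obtain $\am(G)\ge\am(Y)+1$, a contradiction.

(ii) Here $k-|F|\ge3$. Let $u$ and $v$ be distinct vertices of $G-F$. Form $G'$ from $G$ by adding a vertex $z_u$ adjacent to $u$, a vertex $z_v$ adjacent to $v$, and finally a vertex $z$ adjacent to all other vertices.

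We first show that every cell $B$ of $G'$ that avoids $z_u$ and $z_v$ is a cell of $G$. Let $R$ be a root of $B$ in $G'$. Clearly $z\notin R\cup B$. If $R=\{z_u\}$, then $G'-N_{G'}[R]$ is connected and contains $z_v$, contrary to $z_v\notin B$. Likewise $R\ne\{z_v\}$. Hence $R_0=R\cap V(G)$ is a connected set of $G$, and $N_{G'}[R]\cap V(G)=N_G[R_0]$. So $B$ is a component of $G-N_G[R_0]$, as required. Lemma~\ref{lem:cells}(ii) now yields $\am(G')\le\am(G)+2$, and thus
\[
\am(G')+|F|\le k+1.
\]

The cycles in $G'-F$ through both $z_u$ and $z_v$ are exactly the unions of the path $uz_uzz_vv$ with a $u{,}v$-path in $G-F$. Let $C$ be a longest such cycle. We have to show that it spans $G'-F$, so suppose that $G'-(F\cup V(C))$ has a component $H$. Then $H\subseteq V(G)\setminus\{u,v\}$ and $N_{G'}(H)=N_G(H)\cup\{z\}$. We apply Proposition~\ref{prop:maximal} to $G'$. It shows, first, that some vertex of the $u{,}v$-path lies outside $N_G[H]$, and so $|N_G(H)|\ge k$. Second, with $Y=V(G')\setminus N_{G'}[H]$ and with $\am(Y)$ computed in $G'$, it gives
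\[
k+1\le|N_{G'}(H)|\le\am(Y)+|F|\le\am(G')+|F|\le k+1.
\]
So $|N_G(H)|=k$ and $\am(Y)=\am(G')$. A component $D$ of $G-N_G[H]$ then satisfies $N_G(D)=N_G(H)$, and it is adjacent to $z$ in $G'$. Hence $H$ is a cell of $G'$ with root $D$. As in~(i), this gives $\am(G')\ge\am(Y)+1$, a contradiction.

(iii) Form $G'$ from $G$ by adding $d$ vertices, each adjacent to all other vertices. Then $\kappa(G')=k+d$. The graphs $G$ and $G'$ have the same cells, so $\am(G')=\am(G)$ by Lemma~\ref{lem:cells}(ii). By~(i), $G'-F$ has a Hamiltonian cycle. Deleting the $d$ new vertices from it leaves at most $d$ paths, which partition the vertex set of $G-F$.
\end{proof}

\MainTheorem*

\begin{proof}
This is clear for complete graphs. Otherwise apply Theorem~\ref{thm:general}(i) with $F=\emptyset$. For the second statement, note that $\am(G)$ is at most the number of moplexes of $G$.
\end{proof}

\noindent\textbf{Remark.} To see that the bounds are best possible, let $G$ be the complete join of a clique $K$ of size $k\ge1$ and an independent set of size $q\ge2$, and let $F\subseteq K$. Then $\kappa(G)=k$, and the moplexes of $G$ are the $q$ singletons outside $K$. So $d=q-|K\setminus F|$. Deleting $K\setminus F$ from $G-F$ leaves $q$ isolated vertices. Consequently, if $d\ge1$, then $G-F$ is not Hamiltonian and cannot be partitioned into fewer than $d$ paths. If $d=0$, then no Hamiltonian path of $G-F$ has both ends in $K\setminus F$.

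\TwoMoplexCorollary*

\begin{proof}
We may assume that $G$ is not complete, so that $\am(G)=2$. The sufficiency of the three conditions follows from Theorem~\ref{thm:general}. For necessity, recall that a graph on at least four vertices is connected if it is traceable, $2$-connected if it is Hamiltonian, and $3$-connected if it is Hamiltonian-connected. Apply this to $G-F$, where $F$ consists of $\min\{r,\kappa(G)\}$ vertices of a smallest separating set of $G$.
\end{proof}

\section{Pancyclicity of \texorpdfstring{$2$}{2}-moplex graphs}\label{sec:pancyclic}

To pass from a Hamiltonian cycle to cycles of all lengths, we use two structural results of Dallard et al.

\begin{lemma}[Dallard et al.~{\cite[Section~3]{DGHKM}}]\label{lem:order}
Let $G$ be a non-complete $2$-moplex graph and let $M$ be one of its moplexes.
\begin{enumerate}
\item $N(M)$ is a clique.
\item For distinct non-adjacent vertices $x$ and $y$, write $x\prec y$ if, for every minimal $x{,}y$-separator $S$, the component of $G-S$ containing $x$ also contains $M$. Then $\prec$ is a strict partial order on $V(G)$, and two distinct vertices are comparable if and only if they are non-adjacent.
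\end{enumerate}
\end{lemma}

Every $u\in M$ is a minimal element of this order, since $x\prec u$ would place $x$ and $u$ in the same component of $G-S$ for a set $S$ that separates them.

\begin{lemma}\label{lem:shorten}
Let $G$ and $M$ be as in Lemma~\ref{lem:order}, and let $u\in M$. If $G$ has a cycle of length $\ell\ge5$ through $u$, then it has a cycle of length $\ell-1$ or $\ell-2$ through $u$.
\end{lemma}

\begin{proof}
Let $C$ be the given cycle, and let $<$ be a linear extension of $\prec$ that starts with $u$. Let $z$ be the largest vertex of $C$ under $<$, let $x<y$ be its neighbours on $C$, and let $y'$ be the other neighbour of $y$ on $C$. Then $xzyy'$ is a subpath of $C$, and $u\notin\{y,z\}$. If one of $xy$, $zy'$, and $xy'$ is an edge, we can use it to bypass $z$, $y$, or both, respectively, and we are done.

Suppose that none of them is an edge. Then $x\prec y$ and $y'\prec z$, and $x$ is comparable with $y'$. If $x\prec y'$, then $x\prec z$. If $y'\prec x$, then $y'\prec y$. Both are impossible, because $xz$ and $yy'$ are edges.
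\end{proof}

\PancyclicTheorem*

\begin{proof}
Let $G$ be a $2$-connected $2$-moplex graph on $n$ vertices. We may assume that $G$ is not complete. Let $u$ be a vertex of a moplex $M$. By Theorem~\ref{thm:main}, $G$ has a cycle of length $n$ through $u$. Repeated application of Lemma~\ref{lem:shorten} shows that, for every $m$ with $3\le m\le n$, some cycle through $u$ has length $m$ or $m+1$. In the latter case the two neighbours of $u$ on the cycle are adjacent, by Lemma~\ref{lem:order}(i), and bypassing $u$ gives a cycle of length $m$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:general} shows that, in the Chv\'atal--Erd\H{o}s conditions, only the moplicial vertices of a graph need to be counted. One cannot go further and use the asteroidal number, which is a lower bound on the number of moplexes~\cite{DGHKM}: the non-Hamiltonian graphs in the remark in Section~\ref{sec:hamiltonicity} have no asteroidal triple, and their connectivity is unbounded.

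We have established pancyclicity only for two moplexes, and the following question remains open.

\begin{question}
For $k\ge3$, is every $k$-connected $k$-moplex graph pancyclic?
\end{question}

The condition $\kappa(G)\ge\am(G)$ alone does not suffice, as $K_{k,k}$ shows. For comparison, Liu, Yang, and Zeng~\cite{LYZ} recently proved that every sufficiently large graph $G$ with $\kappa(G)\ge\alpha(G)$ that contains a triangle is pancyclic.

Finally, the proof of Lemma~\ref{lem:release} may call on the induction hypothesis many times for one cell, and we have not derived a polynomial bound on the total number of steps. It would be interesting to know whether a Hamiltonian cycle of a $k$-connected $k$-moplex graph can be found in polynomial time when $k$ is part of the input.

\end{document}
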